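\documentclass[11pt]{amsart}

\usepackage{amssymb, geometry}

\newcommand{\w}{\omega}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\kw}{\operatorname{kw}}
\newcommand{\ctbl}[1]{[#1]^{\aleph_0}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\inv}{^{-1}}
\newcommand{\set}[2]{\{\, #1 : #2\,\}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The character of $k_\omega$ groups, without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Chis, Ferrer, Hern\'andez and Tsaban computes the character of a
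locally quasiconvex abelian $k_\w$ group from the weights of the compact subsets
of the group and of its quotients by compact subgroups. Their proof combines
Pontryagin--van Kampen duality with an analysis of the precompact subsets of
metrizable groups.

We give a short, elementary proof that takes place inside the group. It uses
neither commutativity nor local quasiconvexity, so the formula holds for all
Hausdorff $k_\w$ groups that are not locally compact.
\end{abstract}

\maketitle

\section{Overview and main results}

The \emph{character} $\chi(G)$ of a topological group $G$ is the least size of a
neighborhood base at its identity element $e$. When the topology of $G$ is
assembled from countably many compact pieces, it is natural to try to compute
the character from these pieces.

All spaces and groups in this paper are Hausdorff. A space is $k_\w$ if it has
compact subsets $K_n$, $n<\w$, such that every compact set lies in one of them,
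and a set is open whenever its trace on each $K_n$ is relatively open. The
\emph{compact weight} of a space $X$, denoted $\kw(X)$, is the least upper bound
of the weights of its compact subspaces. For a subgroup $H$ of $G$, we write
$G/H$ for the space of left cosets, with the quotient topology.

Two cardinals of a combinatorial nature enter the computation. For a partially
ordered set $P$, let $\cof(P)$ be the least size of a \emph{cofinal} subset of
$P$, that is, one containing an upper bound for each element of $P$. The first
cardinal is $\fd:=\cof(\w^\w)$, where functions are compared pointwise. The
second is $\cof(\ctbl{\lambda})$, where $\ctbl{\lambda}$ is the family of
countably infinite subsets of an infinite cardinal $\lambda$, ordered by
inclusion.

\begin{thm}\label{main}
Let $G$ be a $k_\w$ group that is not locally compact. Put
$$\kappa=\kw(G),\qquad
\lambda=\min\set{\kw(G/H)}{H\mbox{ is a compact subgroup of }G}.$$
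Then
$$\chi(G)=\max\bigl(\fd,\ \kappa,\ \cof(\ctbl{\lambda})\bigr).$$
\end{thm}

For locally quasiconvex abelian groups, this is the main theorem of Chis, Ferrer,
Hern\'andez and Tsaban \cite[Theorem 1.1]{CFHT}; local quasiconvexity is a
standing assumption in their overview. Since a group has the same character as
each of its open subgroups, the formula also covers all groups with an open
subgroup of this kind. It has the following consequence.

\begin{cor}[{\cite[Theorem 1.5]{CFHT}, with \cite[Corollary 2.3]{NT2}}]\label{free}
For a nondiscrete $k_\w$ space $X$, the free abelian topological group $A(X)$ and
the free topological group $F(X)$ both have character
$\max(\fd,\cof(\ctbl{\kw(X)}))$.
\end{cor}

Corollary \ref{free} was obtained earlier by Nickolas and Tkachenko
\cite{NT1,NT2} when $X$ is compact, and when the compact subsets of $X$ are
metrizable. Gartside \cite{Gartside} and Gong and Peng \cite{GongPeng} refined
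such computations for free groups to descriptions of the Tukey type of the
neighborhood filter. For groups of countable pseudocharacter, Theorem \ref{main}
reduces to $\chi(G)=\fd$, which is stated by Banakh and Ravsky \cite{BRav}.

The only earlier proof of \cite[Theorem 1.1]{CFHT} that we know is the original
one, which draws on Sections 2--7 of that paper. It identifies $\chi(G)$ with the
cofinality of the family of precompact subsets of the dual group, using
subreflexivity and the Au\ss{}enhofer--Chasco Theorem. It then computes this
cofinality from the density and the local density of the dual. Finally, it
identifies these two cardinals with $\kappa$ and $\lambda$, using function
spaces, duals of quotients and the completeness of $k_\w$ groups.

The present proof needs none of these tools, and no result of \cite{CFHT}.
Section \ref{sec:nbhd} contains two lemmata of a standard kind, which already give
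$\kappa\le\chi(G)$. The new step is in Section \ref{sec:lower}, where a single
recursive choice of points of $G$ gives both remaining lower bounds. Section
\ref{sec:upper} exhibits a neighborhood base of the required size. Corollary
\ref{free} is deduced in Section \ref{sec:free}.

Two ideas from \cite[Section 4]{CFHT} are retained. One is to exploit the fact that
a uniformly discrete set meets every compact set finitely; we do so in $G$
instead of its dual. The other is to capture a sequence of indices by a countable
set together with a function in $\w^\w$.

\section{Neighborhoods and subgroups in $k_\w$ groups}\label{sec:nbhd}

Until the end of Section \ref{sec:upper}, let $G$, $\kappa$ and $\lambda$ be as in
Theorem \ref{main}. Let $\cN$ be the family of symmetric open neighborhoods of
$e$. Fix compact sets $K_n$ as in the definition of a $k_\w$ space. By enlarging
them, we arrange that
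$$e\in K_n=K_n\inv\quad\mbox{and}\quad K_n^2\sub K_{n+1}\qquad(n<\w).$$

Recall that topological groups are regular, and that for a closed subgroup $H$
the space $G/H$ is Hausdorff and the quotient map $\pi\colon G\to G/H$ is open.
If $H$ is compact, then $G/H$ is infinite, so it has discrete subsets of every
finite size. Thus, $\aleph_0\le\lambda\le\kappa$. As $G$ is not discrete,
$\chi(G)$ is infinite too.

We use two ways of combining a sequence of neighborhoods into one. The first is
familiar from the theory of DF-spaces, and the second from direct limits of
topological groups \cite{TSH,BRep}.

\begin{lem}\label{open}
Let $U_0,U_1,\dots$ be open neighborhoods of $e$. Then so are the following sets:
\begin{enumerate}
\item $\bigcap_{n<\w}K_nU_n$.
\item $\bigcup_{n<\w}A_0A_1\cdots A_n$, where $A_n=K_n\cap U_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Both sets contain $e$. We check that their traces on each $K_m$ are relatively
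open.

(1) The trace is $K_m\cap\bigcap_{n<m}K_nU_n$.

(2) Call the set $P$, and let $x\in P\cap K_m$. As $e\in A_i$ for all $i$, there
is $n\ge m$ with $x\in A_0\cdots A_n$. If $y\in K_m\cap xU_{n+1}$, then
$x\inv y\in K_m^2\cap U_{n+1}\sub A_{n+1}$, and thus $y\in P$.
\end{proof}

The next lemma is a form of the classical Kakutani--Kodaira construction of
subgroups with small quotients.

\begin{lem}\label{subgroup}
Let $\mu$ be an infinite cardinal, and let $\cV\sub\cN$ be a nonempty family with
$|\cV|\le\mu$. Then $\bigcap\cV$ contains a closed subgroup $H$ of $G$ with
$\kw(G/H)\le\mu$.
\end{lem}
\begin{proof}
After adding to $\cV$ countably many sets for each of its members, we may assume
that for each $U\in\cV$ there is $V\in\cV$ with $V^5\sub U$. Then $H:=\bigcap\cV$
is a subgroup. It is closed, since $\overline{V}\sub V^2$ for all $V\in\cN$.

For each $V\in\cV$, choose countably many left translates of $V$ that cover the
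$\sigma$-compact group $G$. The images of all chosen translates are open in $G/H$,
and they generate a topology $\tau$ of weight at most $\mu$.

The topology $\tau$ is Hausdorff: If $xH\neq yH$, take $V\in\cV$ with
$x\inv y\notin V^5$, and chosen translates $aV\ni x$ and $bV\ni y$. The sets
$aVH\sub xV^3$ and $bV\sub yV^2$ are disjoint, and thus so are $\pi[aV]$ and
$\pi[bV]$.

A compact space has no strictly coarser Hausdorff topology. Hence, $\tau$ induces
the original topology on every compact subset of $G/H$.
\end{proof}

Below, the intersection of the empty family is $G$.

\begin{cor}\label{small}
\mbox{}
\begin{enumerate}
\item $\kappa\le\chi(G)$.
\item No intersection of fewer than $\lambda$ members of $\cN$ is contained in a
compact set.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Apply Lemma \ref{subgroup} to a base at $e$ of size $\chi(G)$. Here,
$H=\{e\}$.

(2) For finite intersections, this holds because $G$ is not locally compact. If an
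intersection of $\mu\ge\aleph_0$ members is contained in a compact set, then the
subgroup provided by Lemma \ref{subgroup} is compact, and thus $\lambda\le\mu$.
\end{proof}

\section{The lower bound}\label{sec:lower}

The heart of the proof is that each $K_n$ has a family of open supersets, indexed
by $\lambda$, only a few of which contain any given neighborhood of $e$.

\begin{lem}\label{key}
Let $K$ be one of the sets $K_n$. There are sets $U_\alpha\in\cN$, for
$\alpha<\lambda$, such that for each $V\in\cN$ the set
$$S=\set{\alpha<\lambda}{V\sub KU_\alpha}$$
is countable, and $S\cap\w$ is finite.
\end{lem}
\begin{proof}
We choose points $x_\alpha$ and sets $U_\alpha$ by recursion on $\alpha<\lambda$.
By Corollary \ref{small}(2), the set
$$D_\alpha=\Bigl(\bigcap_{\beta<\alpha}U_\beta\Bigr)\sm K$$
is nonempty. Pick $x_\alpha\in D_\alpha\cap K_m$, for the \emph{least} $m$ for
which this is possible. As $K$ is closed and $x_\alpha\notin K$, there is
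$U_\alpha\in\cN$ with $x_\alpha\notin KU_\alpha^2$. At the finite stages, we also
arrange that $U_0\supseteq U_1\supseteq\cdots$.

Let $V\in\cN$. If $\beta<\alpha$ are in $S$, then $V\sub KU_\beta$ and
$x_\alpha\in U_\beta$. Thus, $Vx_\alpha\sub KU_\beta^2$, and therefore
$x_\beta\notin Vx_\alpha$. Take $W\in\cN$ with $W^2\sub V$. Then each right
translate of $W$ contains $x_\alpha$ for at most one $\alpha\in S$. By
compactness,
\begin{equation}\label{finite}
\mbox{for each $m$, the set }\set{\alpha\in S}{x_\alpha\in K_m}\mbox{ is finite.}
\end{equation}
In particular, $S$ is countable.

As $G$ is not locally compact, there is a point $v\in V\sm K^2$. The compact set
$Kv$ is disjoint from $K$. Fix $m$ with $Kv\sub K_m$. If $i\in S\cap\w$, then
$v\in KU_i$, so $Kv$ meets $U_i$, necessarily outside $K$. Since
$U_i\sm K\sub D_i$, the set $D_i$ meets $K_m$, and the rule for choosing $x_i$
gives $x_i\in K_m$. By \eqref{finite}, $S\cap\w$ is finite.
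\end{proof}

\begin{prop}\label{lower}
$\max(\fd,\cof(\ctbl{\lambda}))\le\chi(G)$.
\end{prop}
\begin{proof}
Let $\cB\sub\cN$ be a base at $e$ of size $\chi(G)$. For each $n$, let
$U^n_\alpha$ and $S_n(V)$ be the sets given by Lemma \ref{key} for $K=K_n$. For
every function $f\colon\w\to\lambda$, the set $\bigcap_nK_nU^n_{f(n)}$ contains
some $V\in\cB$, by Lemma \ref{open}(1). For this $V$,
$$f(n)\in S_n(V)\quad\mbox{for all }n.$$
Letting $f$ enumerate a countable subset of $\lambda$, we see that the countable
sets $\w\cup\bigcup_nS_n(V)$, for $V\in\cB$, are cofinal in $\ctbl{\lambda}$.
Letting $f$ range over $\w^\w$, we see that the functions
$n\mapsto\sup(S_n(V)\cap\w)$, for $V\in\cB$, are cofinal in $\w^\w$ (here,
$\sup\emptyset=0$).
\end{proof}

\section{The upper bound}\label{sec:upper}

Fix a compact subgroup $H$ with $\kw(G/H)=\lambda$. We use Wallace's Theorem
\cite[3.2.10]{Engelking} in the following form: If $A,B\sub G$ are compact and $AB$
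lies in an open set $O$, then $A'B'\sub O$ for some open sets $A'\supseteq A$ and
$B'\supseteq B$.

\begin{lem}\label{modH}
There is a family $\cP$ of at most $\fd\cdot\cof(\ctbl{\lambda})$ neighborhoods of
$e$, such that every open set $O\supseteq H$ contains a member of $\cP$.
\end{lem}
\begin{proof}
Each of the countably many compact sets $\pi[K_n]$ has weight at most $\lambda$.
Thus, there are open neighborhoods $Q_\alpha$ of $\pi(e)$ in $G/H$, for
$\alpha<\lambda$, whose traces on each $\pi[K_n]$ form a base at $\pi(e)$ in that
space. Let $W_\alpha=\pi\inv[Q_\alpha]$. Then
\begin{equation}\label{trace}
\mbox{for each open $O\supseteq H$ and each $n$, there is $\alpha$ with }
K_n\cap W_\alpha\sub O.
\end{equation}
Indeed, take $V\in\cN$ with $VH\sub O$, and then $\alpha$ with
$\pi[K_n]\cap Q_\alpha\sub\pi[V]$.

Fix cofinal sets $\cC\sub\ctbl{\lambda}$ and $\cD\sub\w^\w$ of least size, and an
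enumeration $c=\{c(0),c(1),\dots\}$ of each $c\in\cC$. For $c\in\cC$ and
$f\in\cD$, let $P_{c,f}$ be the neighborhood obtained in Lemma \ref{open}(2) from
the sets
$$U_n=W_{c(0)}\cap\dots\cap W_{c(f(n))}.$$
We show that $\cP=\set{P_{c,f}}{c\in\cC,\ f\in\cD}$ is as required.

Let $O\supseteq H$ be open. As $HH=H$, there are open sets $O_n\supseteq H$ with
$O_0^2\sub O$ and $O_{n+1}^2\sub O_n$. By induction,
$$O_0\cdots O_{n-1}O_n\sub O_0\cdots O_{n-1}O_n^2\sub O\quad\mbox{for all }n.$$
By \eqref{trace}, there are $\alpha_n$ with $K_n\cap W_{\alpha_n}\sub O_n$. Take
$c\in\cC$ containing all $\alpha_n$, and then $f\in\cD$ such that
$\alpha_n\in\{c(0),\dots,c(f(n))\}$ for all $n$. For this pair,
$K_n\cap U_n\sub O_n$ for all $n$, and thus $P_{c,f}\sub O$.
\end{proof}

It remains to pass from the compact set $H$ to the point $e$, by the usual
argument (cf.\ \cite[3.1.E]{Engelking}).

\begin{proof}[Proof of Theorem \ref{main}]
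$(\ge)$ Corollary \ref{small}(1) and Proposition \ref{lower}.

$(\le)$ As $G$ is regular and $H$ has weight at most $\kappa$, there is a family
$\cF$ of at most $\kappa$ closed neighborhoods of $e$ in $G$, whose traces on $H$
form a neighborhood base at $e$ in $H$. Let $\cP$ be as in Lemma \ref{modH}.
Given $V\in\cN$, take $F\in\cF$ with $F\cap H\sub V$. The open set
$V\cup(G\sm F)$ contains $H$, and thus contains some $P\in\cP$. Then
$F\cap P\sub V$. Hence, $\set{F\cap P}{F\in\cF,\ P\in\cP}$ is a neighborhood base
at $e$, of size at most $\kappa\cdot\fd\cdot\cof(\ctbl{\lambda})$.
\end{proof}

\section{Application to the free topological groups}\label{sec:free}

Since Theorem \ref{main} does not assume commutativity, one argument serves for
both free groups. Let $X$ be a $k_\w$ space, witnessed by compact sets
$X_0\sub X_1\sub\cdots$, and let $G$ be $A(X)$ or $F(X)$. By a theorem of Mack,
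Morris and Ordman \cite{MMO}, $G$ is a $k_\w$ space, witnessed by the sets $L_n$ of
words of length at most $n$ in the elements of $X_n$ and their inverses. We write
both groups multiplicatively.

\begin{proof}[Proof of Corollary \ref{free}]
The cardinal $\kappa=\kw(X)$ is infinite. The set $L_n$ is a continuous image of
$(X_n\sqcup X_n\sqcup\{e\})^n$, and continuous surjections between compact spaces
do not increase weight. As $X$ is a subspace of $G$, it follows that
$\kw(G)=\kappa$. The powers of a nontrivial word have unbounded length, so $G$ has
no nontrivial compact subgroups, and $\lambda=\kappa$.

Let $x$ be a nonisolated point of $X$. For each neighborhood $V$ of $e$ and each
$n\ge 1$, there is $y\in X\sm\{x\}$ with $(xy\inv)^n\in V$. This element has length
$2n$, so $V\not\sub L_n$. Thus, $G$ is not locally compact, and Theorem
\ref{main} applies. The term $\kappa$ may be dropped from the maximum: A cofinal
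subset of $\ctbl{\kappa}$ covers $\kappa$, and therefore
$\kappa\le\aleph_0\cdot\cof(\ctbl{\kappa})$.
\end{proof}

\section{Concluding remarks}

The minimum defining $\lambda$ is attained at a normal subgroup, so Theorem
\ref{main} may be stated with quotient groups in place of coset spaces. Indeed, in
the proof of Lemma \ref{subgroup} we may also close $\cV$ under the operations
$V\mapsto\bigcap_{g\in K_n}gVg\inv$, which preserve $\cN$ by compactness. The
resulting subgroup is then normal. By \eqref{trace}, the subgroup $H$ of Section
\ref{sec:upper} equals $\bigcap_{\alpha<\lambda}W_\alpha$. It therefore contains a
compact normal subgroup $N$ of $G$ with $\kw(G/N)\le\lambda$.

The estimates of the character derived from pcf theory in
\cite[Corollary 1.2]{CFHT} depend on the group only through the formula in
Theorem \ref{main}. They too, then, require neither commutativity nor local
quasiconvexity.

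\end{document}
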